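\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Property}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Sc}{S^{\mathrm c}}
\newcommand{\cB}{\mathcal{B}_L}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rop}{\mathcal{R}_L}
\newcommand{\Rin}{\mathcal{R}_L^{(\mathrm{in})}}
\newcommand{\Rbt}{\hat{\mathcal{R}}_L^{(\mathrm{in})}}
\newcommand{\Rout}{\mathcal{R}_L^{(\mathrm{out})}}
\newcommand{\by}[2]{\stackrel{\mathrm{(#1)}}{#2}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}
\title{A Short Proof of Oohama's Bounds for\\
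Distributed Coding of Gaussian Remote Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $L$ separate encoders, each observing one component of a
Gaussian vector in independent Gaussian noise, and a decoder that must
reproduce the vector under a sum distortion constraint. Oohama gave
explicit inner and outer bounds on the rate distortion region of this
system and proved that they agree below an explicit distortion threshold.
We give short proofs of both theorems at full strength. The outer bound
comes from one Cauchy--Schwarz estimate for a decoder that also receives a
Gaussian observation of the source. At zero signal-to-noise ratio this
estimate bounds the distortion. Its integral over the signal-to-noise ratio
bounds the information carried by any group of messages. We need no entropy
power inequality, no Stam inequality and no single-letter outer bound. The
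matching theorem then follows from a minimal choice of parameters and one
rank-one perturbation.
\end{abstract}

\section{Introduction}

Separate encoding of correlated sources has been studied since Slepian and
Wolf \cite{sw} solved the lossless problem. When distortion is allowed, the
basic achievable region is that of Berger \cite{bt} and Tung \cite{syt}.
Wagner {\it et al.} \cite{wtv} proved it optimal for two Gaussian sources
under squared error.

In the remote version of the problem, which goes back to Yamamoto and Itoh
\cite{yi}, the encoders see the sources only through noise. If all of them
observe the same scalar Gaussian source, one obtains the quadratic Gaussian
CEO problem \cite{vb}, solved by Oohama \cite{oh98}, \cite{oh05} and
Prabhakaran {\it et al.} \cite{ptr}.

This paper concerns the case in which encoder $i$ observes $Y_i=X_i+N_i$ and
$X_1,\dots,X_L$ are correlated Gaussian variables. The main result of Oohama
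\cite[Theorem 3]{oh09} places the rate distortion region between two explicit
regions. A second theorem \cite[Theorem 4]{oh09} shows that they coincide
when the distortion is small enough. The first proof rotates the source and
applies two conditional entropy power inequalities. The second combines an
induction over the vertices of a co-polymatroid with a perturbation analysis
of the eigenvalues in a water-filling formula. Other thresholds and more
general observation models were later treated in \cite{oh10}, \cite{yx}.

Any converse of this type has to do two things: bound the distortion from
below, and bound from above the information that a group of messages carries
about the source. Wang {\it et al.} \cite{wcw} did the first by linear
estimation alone, which suffices for the sum rate of the CEO problem. As noted
in \cite[Section II-B]{oh10}, their method does not directly give the whole
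region. For the second task, the simplest argument known to us is that of
Ekrem and Ulukus \cite{eu}, also used in \cite{uez}. It evaluates the
single-letter outer bound of Wagner and Anantharam \cite{wa} by means of the
Cram\'er--Rao inequality, Stam's inequality between entropy and Fisher
information \cite{stam}, and an identity of de Bruijn type. Wang and Chen
\cite{wc} obtained essentially the same bound from an extremal inequality,
and Xu and Wang \cite{xw} developed that approach for trace constraints.

In this paper we reduce the second task to the first. We give the decoder an
extra Gaussian observation of the source, prove the distortion bound for this
decoder by a second-moment computation, and integrate over the quality of the
observation. The argument applies directly to the block code. For the matching
theorem, we keep the error covariance as a free matrix and choose the
parameters of the outer bound with the smallest sum. If this choice does not
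certify the inner bound, one parameter can be lowered, which is a
contradiction.

Several ingredients are borrowed. The splitting of the rates is the usual one
from \cite{oh05}, \cite{ptr}. Measuring an encoder by how well its noise can be
estimated is the idea of \cite{wcw}. Our Lemma \ref{lm:key} is a van Trees
inequality, whose matrix appears as a Fisher information in \cite{eu}.
Integrating estimation errors to obtain entropy inequalities is the method of
Verd\'u and Guo \cite{vg}, in the tradition of \cite{stam}. Lowering one
parameter at a time is Oohama's idea \cite{oh09}, and intersecting tight sets
is a standard device for submodular functions \cite{ed}. The theorems are
Oohama's; what we contribute is the shorter route to them.

Section II formulates the problem and recalls the Berger--Tung theorem.
Section III defines the bounds and states the two theorems. They are proved in
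Sections IV and V, and Section VI concludes.

\section{Problem Statement and Previous Results}

\subsection{Formal Statement of the Problem}

Logarithms are natural, and $\Lambda=\{1,\dots,L\}$. We write $e_i$ for the
$i$th unit column vector, $|A|$ for a determinant, $\|\cdot\|$ for the
Euclidean (Frobenius) norm and $\preceq$ for the semidefinite order. For a
vector $R$ and $S\subseteq\Lambda$, put $R(S)=\sum_{i\in S}R_i$ and
$\Sc=\Lambda\setminus S$.

The source is a centered Gaussian column vector $X\in\mathbb R^L$ with
covariance $\Sigma\succ0$. The observations are $Y_i=X_i+N_i$, where the
$N_i\sim\mathcal N(0,1/c_i)$, $0<c_i<\infty$, are independent of each other and
of $X$. The $L\times n$ matrices $\bX,\bN,\bY$ have as columns $n$ independent
copies of $X,N,Y$. Their $i$th rows are $\bX_i,\bN_i,\bY_i$. For a random
matrix $\bA$ with $n$ columns, set
\[
\Gamma(\bA)=\tfrac1n\E[\bA\bA^\top].
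\]

A code consists of messages $W_i=\varphi_i(\bY_i)$, taking values in finite
sets $\mathcal W_i$, and a reproduction $\hat\bX=\psi(W_1,\dots,W_L)$. We write
$W_S=(W_i)_{i\in S}$, and likewise for other variables. Given $D>0$, a rate
vector $R$ is {\it admissible} if for every $\delta>0$ and all large $n$ there
is a code with
\begin{equation}
\tfrac1n\log|\mathcal W_i|\le R_i+\delta\quad(i\in\Lambda),\qquad
\tr\Gamma(\bX-\hat\bX)\le D+\delta .
\label{eq:code}
\end{equation}
The admissible vectors form the rate distortion region $\Rop(D)$. The least
value of $R(\Lambda)$ on this region is denoted by $R_{\mathrm{sum},L}(D)$.

\subsection{Previous Results}

Let $\mathcal G(D)$ be the set of random vectors $U=(U_1,\dots,U_L)$, jointly
Gaussian with $(X,Y)$, that satisfy the Markov chains
\[
U\to Y\to X,\qquad U_S\to Y_S\to X\to Y_{\Sc}\to U_{\Sc}\quad(S\subseteq\Lambda)
\]
and admit a linear map $\tilde\psi$ with $\E\|X-\tilde\psi(U)\|^2\le D$. Define
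\[
\Rbt(D)=\conv\bigcup_{U\in\mathcal G(D)}
\bigl\{R:\ R(S)\ge I(U_S;Y_S|U_{\Sc})\text{ for all }S\subseteq\Lambda\bigr\}.
\]
As in \cite{oh09}, we quote the classical achievability theorem. It is the only
coding theorem that we assume.

\begin{Th}[Berger \cite{bt} and Tung \cite{syt}]\label{th:bt}
$\Rbt(D)\subseteq\Rop(D)$.
\end{Th}

\section{Main Results}

\subsection{Definitions and Their Properties}

For $r\in[0,\infty)^L$ and $T\subseteq\Lambda$, set
\[
b_i=c_i(1-\ee^{-2r_i}),\qquad
M_T=M_T(r)=\Sigma^{-1}+\sum_{i\in T}b_ie_ie_i^\top,\qquad
M^*=\Sigma^{-1}+\sum_{i\in\Lambda}c_ie_ie_i^\top .
\]
We abbreviate $M_\Lambda$ to $M$; this is the matrix
$\Sigma_{X^L}^{-1}+\Sigma_{N^L(r^L)}^{-1}$ of \cite{oh09}. Note that
$M\preceq M^*$. Let
\[
\cB(D)=\{r\ge0:\ \tr M(r)^{-1}\le D\}.
\]
For $r\in\cB(D)$, let $\alpha_1,\dots,\alpha_L$ be the eigenvalues of $M$.
Choose $\xi>0$ such that the numbers $d_k=\max\{\xi,1/\alpha_k\}$ sum to $D$,
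and put $\theta(D,r)=\prod_kd_k$. Define
\[
J_S(r)=r(S)+\frac12\log\frac{|M|}{|M_{\Sc}|},\qquad
\underline J_S(D,r)=\max\Bigl\{0,\ r(S)-\frac12\log\bigl(\theta(D,r)\,|M_{\Sc}|\bigr)\Bigr\}.
\]
Oohama's regions are
\begin{align*}
\Rin(r)&=\{R:\ R(S)\ge J_S(r)\text{ for all }S\subseteq\Lambda\},\\
\Rin(D)&=\conv\bigcup_{r\in\cB(D)}\Rin(r),\\
\Rout(D)&=\bigcup_{r\in\cB(D)}
\{R:\ R(S)\ge\underline J_S(D,r)\text{ for all }S\subseteq\Lambda\}.
\end{align*}

We work with the matrix form of the outer bound (cf.\ \cite{oh10}, \cite{eu}).
Let $\cF(R,D)$ be the set of pairs $(r,\Delta)$, with $r\ge0$ and $\Delta$
symmetric, such that
\begin{gather}
\Delta\succeq M(r)^{-1},\qquad \tr\Delta\le D,\label{eq:dist}\\
R(S)\ge F_S(r,\Delta):=r(S)-\tfrac12\log\bigl(|\Delta|\,|M_{\Sc}(r)|\bigr)
\quad\text{for all }S\subseteq\Lambda.\label{eq:rate}
\end{gather}

\begin{pr}\label{pr:F}
The set $\cF(R,D)$ is compact. Moreover, $R\in\Rout(D)$ if and only if $R\ge0$
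and $\cF(R,D)\ne\emptyset$.
\end{pr}

{\it Proof:} The set is closed, since $F_S$ is continuous for
$\Delta\succeq(M^*)^{-1}$. Condition (\ref{eq:dist}) bounds $\Delta$, and then
(\ref{eq:rate}) with $S=\Lambda$ bounds $r$.

Condition (\ref{eq:dist}) forces $r\in\cB(D)$. For the second assertion it
therefore suffices to show that, for such $r$, the largest $|\Delta|$ allowed by
(\ref{eq:dist}) is $\theta(D,r)$. In an orthonormal eigenbasis of $M$, this
value is attained by $\operatorname{diag}(d_k)$. For any $\Delta$ satisfying
(\ref{eq:dist}), we have
\[
\log\frac{|\Delta|}{\theta(D,r)}
\by{a}{\le}\sum_k\frac{\Delta_{kk}-d_k}{d_k}
\by{b}{\le}\sum_k\frac{\Delta_{kk}-d_k}{\xi}\le0 .
\]
Step (a) uses Hadamard's inequality and $\log x\le x-1$. Step (b) holds because
$\Delta_{kk}\ge1/\alpha_k=d_k$ whenever $d_k>\xi$. \eop

\begin{pr}\label{pr:super}
For fixed $r$, the function $S\mapsto J_S$ is supermodular. That is, for
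$i\notin S$ the increment $J_{S\cup\{i\}}-J_S$ is nondecreasing in $S$, or
equivalently $J_S+J_{S'}\le J_{S\cap S'}+J_{S\cup S'}$ for all $S,S'$.
\end{pr}

{\it Proof:} The increment equals
$r_i+\frac12\log\bigl(1+b_ie_i^\top M_{\Sc\setminus\{i\}}^{-1}e_i\bigr)$, and
$M_{\Sc\setminus\{i\}}$ decreases as $S$ grows. \eop

\subsection{Results}

The two theorems to be proved are the following.

\begin{Th}[Oohama {\cite[Theorem 3]{oh09}}]\label{th:main}
For every $D>0$,
\[
\Rin(D)\subseteq\Rbt(D)\subseteq\Rop(D)\subseteq\Rout(D).
\]
\end{Th}

\begin{Th}[Oohama {\cite[Theorem 4]{oh09}}]\label{th:match}
Let $\alpha$ be the largest eigenvalue of $M^*$. If
\[
\tr\bigl[(M^*)^{-1}\bigr]<D\le\frac{L+1}{\alpha},
\]
then the four regions of Theorem \ref{th:main} are equal, and
\begin{equation}
R_{\mathrm{sum},L}(D)=\min_{r\in\cB(D)}
\Bigl\{r(\Lambda)+\frac12\log\bigl(|\Sigma|\,|M(r)|\bigr)\Bigr\}.
\label{eq:sum}
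\end{equation}
\end{Th}

\section{Derivation of the Outer and Inner Bounds}

In this section we prove the last and the first inclusion of Theorem
\ref{th:main}. The middle one is Theorem \ref{th:bt}.

\subsection{The Outer Bound}

We use two standard facts about mutual information and squared error.

\begin{lm}\label{lm:rd}
If the $n$ columns of $\bA$ are independent $\mathcal N(0,K)$ vectors, then every
square-integrable estimate $\hat\bA$ satisfies
$I(\bA;\hat\bA)\ge\frac n2\log\bigl(|K|/|\Gamma(\bA-\hat\bA)|\bigr)$.
\end{lm}

Indeed, $h(\bA|\hat\bA)\le h(\bA-\hat\bA)\le\frac n2\log|2\pi\ee\,\Gamma(\bA-\hat\bA)|$,
by the Gaussian maximum entropy bound for each column and the concavity of
$\log\det$.

\begin{lm}[Guo, Shamai and Verd\'u \cite{gsv}]\label{lm:immse}
Let $A$ be a random vector with $\E\|A\|^2<\infty$, let $Z$ be an independent
standard Gaussian vector, and put $V_u=\sqrt u\,A+Z$. Then for $s\ge0$,
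\[
I(A;V_s)=\frac12\int_0^s\E\bigl\|A-\E[A|V_u]\bigr\|^2\,du .
\]
\end{lm}

This identity takes only a few lines to verify, and we do so in the Appendix.

Now fix a code. Given $\bX$, the pairs $(\bN_i,W_i)$, $i\in\Lambda$, are
independent. Let $\hat\bN_i=\E[\bN_i|\bX,W_i]$, and define $r_i\ge0$ by
\begin{equation}
\Gamma(\bN_i-\hat\bN_i)=\frac{\ee^{-2r_i}}{c_i},
\qquad\text{or equivalently}\qquad
c_i^2\,\Gamma(\hat\bN_i)=b_i .
\label{eq:defr}
\end{equation}
Since $W_i$ is a function of $(\bX,\bN_i)$ and $\bN_i$ is independent of $\bX$,
Lemma \ref{lm:rd} gives
\begin{equation}
H(W_i|\bX)=I(\bN_i;\bX,W_i)\ge I(\bN_i;\hat\bN_i)\ge nr_i .
\label{eq:noise}
\end{equation}
In particular, $r_i$ is finite.

Let $\bZ$ be an $L\times n$ matrix of independent $\mathcal N(0,1)$ entries,
independent of $(\bX,\bN)$, and put $\bV_s=\sqrt s\,\bX+\bZ$. The converse rests
on the next lemma.

\begin{lm}\label{lm:key}
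Let $T\subseteq\Lambda$ and $s\ge0$. Every square-integrable estimate
$\tilde\bX$ that is a function of $(W_T,\bV_s)$ satisfies
\[
\Gamma(\bX-\tilde\bX)\succeq(M_T+sI)^{-1}.
\]
\end{lm}

{\it Proof:} Write $B=M_T+sI$ and set
\[
\bG=\Sigma^{-1}\bX-\sum_{i\in T}c_ie_i\bN_i-\sqrt s\,\bZ,\qquad
\hat\bG=\Sigma^{-1}\bX-\sum_{i\in T}c_ie_i\hat\bN_i-\sqrt s\,\bZ .
\]
By conditional independence, $\hat\bG=\E[\bG|\bX,\bZ,W_T]$. Given $\bX$, the
$\hat\bN_i$ and $\bZ$ are independent and have mean zero. The terms of
$\hat\bG$ are therefore orthogonal, and (\ref{eq:defr}) gives
$\Gamma(\hat\bG)=B$.

Consider one column $G$ of $\bG$ and the corresponding columns $Y$ and $V_s$.
We have $\E[GY_i]=e_i-e_i=0$ for $i\in T$, and
$\E[GV_s^\top]=\sqrt s\,I-\sqrt s\,I=0$. These variables are jointly Gaussian
and different columns are independent. Hence $\bG$ is independent of
$(\bY_T,\bV_s)$, and so of $\tilde\bX$. As $\bX-\tilde\bX$ is a function of
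$(\bX,\bZ,W_T)$, it follows that
\[
\E[(\bX-\tilde\bX)\hat\bG^\top]=\E[(\bX-\tilde\bX)\bG^\top]=\E[\bX\bG^\top]=nI .
\]
Expanding the square now gives
$0\preceq\Gamma(\bX-\tilde\bX-B^{-1}\hat\bG)=\Gamma(\bX-\tilde\bX)-B^{-1}$. \eop

{\it Proof of $\Rop(D)\subseteq\Rout(D)$:} Let $R$ be admissible; clearly
$R\ge0$. Take a code satisfying (\ref{eq:code}), define $r$ by (\ref{eq:defr}),
and put $\Delta=\Gamma(\bX-\hat\bX)$. Lemma \ref{lm:key} with $T=\Lambda$ and
$s=0$ gives $\Delta\succeq M^{-1}$.

Next we integrate the same lemma. For any $T\subseteq\Lambda$ and $s>0$,
\begin{align*}
I(\bX;W_T)&=I(\bX;W_T,\bV_s)-I(\bX;\bV_s|W_T)\\
&\by{a}{\le}I(\bX;\bY,\bV_s)
 -\frac12\int_0^s\E\bigl\|\bX-\E[\bX|W_T,\bV_u]\bigr\|^2\,du\\
&\by{b}{\le}\frac n2\log\bigl(|\Sigma|\,|M^*+sI|\bigr)
 -\frac n2\int_0^s\tr\bigl[(M_T+uI)^{-1}\bigr]\,du\\
&=\frac n2\log\bigl(|\Sigma|\,|M_T|\bigr)
 +\frac n2\log\frac{|M^*+sI|}{|M_T+sI|}.
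\end{align*}
Step (a) uses data processing, and Lemma \ref{lm:immse} for the law of $\bX$
given each value of $W_T$. Step (b) uses Lemma \ref{lm:key} and the Gaussian
formula $\operatorname{Cov}(X|Y,V_s)=(M^*+sI)^{-1}$. Letting $s\to\infty$, we
obtain
\begin{equation}
I(\bX;W_T)\le\frac n2\log\bigl(|\Sigma|\,|M_T|\bigr).
\label{eq:info}
\end{equation}

For every $S\subseteq\Lambda$, we then have
\begin{align*}
n\sum_{i\in S}(R_i+\delta)&\ge H(W_S|W_{\Sc})
\by{c}{=}I(\bX;W_\Lambda)-I(\bX;W_{\Sc})+\sum_{i\in S}H(W_i|\bX)\\
&\by{d}{\ge}\frac n2\log\frac{|\Sigma|}{|\Delta|}
 -\frac n2\log\bigl(|\Sigma|\,|M_{\Sc}|\bigr)+n\,r(S)
 =nF_S(r,\Delta).
\end{align*}
Step (c) holds because the messages are independent given $\bX$. Step (d)
applies Lemma \ref{lm:rd}, (\ref{eq:info}) and (\ref{eq:noise}) to the three
terms, in that order.

Thus $\cF(R+\delta\mathbf 1,D+\delta)$ is nonempty for every $\delta>0$. These
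compact sets decrease to $\cF(R,D)$ as $\delta\downarrow0$, so $\cF(R,D)$ is
nonempty. Property \ref{pr:F} gives $R\in\Rout(D)$. \eop

\subsection{The Inner Bound}

{\it Proof of $\Rin(D)\subseteq\Rbt(D)$:} This is the usual evaluation with
Gaussian test channels. Let $r\in\cB(D)$, let $N'$ be an independent copy of
$N$, and set
\[
U_i=\sqrt{1-\ee^{-2r_i}}\;Y_i+\ee^{-r_i}N_i' .
\]
The required Markov chains hold by construction. Given $X$, the $U_i$ are
independent, with means $\sqrt{1-\ee^{-2r_i}}\,X_i$ and variances $1/c_i$.
Consequently
\[
\operatorname{Cov}(X|U_T)=M_T^{-1},\qquad I(U_i;Y_i|X)=r_i .
\]
The linear estimate $\E[X|U]$ has total error $\tr M^{-1}\le D$, so
$U\in\mathcal G(D)$. Furthermore,
\[
I(U_S;Y_S|U_{\Sc})=I(U_S;X|U_{\Sc})+\sum_{i\in S}I(U_i;Y_i|X)=J_S(r).
\]
Hence $\Rin(r)\subseteq\Rbt(D)$, and taking the convex hull completes the proof
of Theorem \ref{th:main}. \eop

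\section{Proof of the Matching Theorem}

In this section we prove Theorem \ref{th:match}. For $(r,\Delta)\in\cF(R,D)$,
call $S$ {\it tight} if $R(S)=F_S(r,\Delta)$. The following lemma selects the
parameter to be lowered.

\begin{lm}\label{lm:tight}
Let $R\ge0$ and $(r,\Delta)\in\cF(R,D)$, with $r\ne0$ and $\Delta\ne M^{-1}$.
Then some index $i$ with $r_i>0$ belongs to every tight set.
\end{lm}

{\it Proof:} The slack
\[
g(S)=R(S)-F_S=R(S)-J_S+\tfrac12\log\bigl(|\Delta|\,|M|\bigr)
\]
is nonnegative, and it is submodular by Property \ref{pr:super}. If $S$ and $S'$
are tight, then $g(S\cap S')+g(S\cup S')\le0$, so $S\cap S'$ is tight. Let
$P=\{i:r_i>0\}$. If $S$ is tight, then so is $S\cap P$, because
$F_{S\cap P}=F_S$ and $R\ge0$. The intersection of $P$ with all tight sets is
therefore either $P$ or a tight set. In both cases it is nonempty, since
$r\ne0$ and $g(\emptyset)=\frac12\log(|\Delta|\,|M|)>0$. \eop

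{\it Proof of Theorem \ref{th:match}:} By Theorem \ref{th:main}, the regions are
equal once we show $\Rout(D)\subseteq\Rin(D)$. Let $R\in\Rout(D)$. By Property
\ref{pr:F}, we may choose $(r,\Delta)\in\cF(R,D)$ with $r(\Lambda)$ minimal.
Then $r\in\cB(D)$. Put $K=M^{-1}$. If $r=0$, then every $J_S$ vanishes, and if
$\Delta=K$, then $F_S=J_S$. In either case $R\in\Rin(r)$, as desired.

Suppose that neither case occurs, and take $i$ from Lemma \ref{lm:tight}. Set
\[
\gamma=c_i\ee^{-2r_i},\qquad Q=\Delta-K\succeq0,\qquad v=Ke_i .
\]
Note that $\tr Q>0$. For small $t\ge0$, define $r^{(t)}\ge0$ by lowering $r_i$
until $c_i\ee^{-2r_i^{(t)}}=\gamma+t$, leaving the other coordinates fixed. Put
\[
K_t=M(r^{(t)})^{-1}=(M-te_ie_i^\top)^{-1},\qquad
\Delta_t=K_t+\Bigl(1-\frac{\tr(K_t-K)}{\tr Q}\Bigr)Q .
\]
Then $\Delta_0=\Delta$ and $\tr\Delta_t=\tr\Delta$, and $\Delta_t\succeq K_t$ for
small $t$. So $(r^{(t)},\Delta_t)$ satisfies (\ref{eq:dist}). The derivative of
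$K_t$ at $t=0$ is $vv^\top$, and hence
\begin{equation}
\frac{d}{dt}\log\bigl((\gamma+t)|\Delta_t|\bigr)\Big|_{t=0}
=\frac1\gamma+v^\top\Delta^{-1}v-\|v\|^2\,\frac{\tr(\Delta^{-1}Q)}{\tr Q}.
\label{eq:der}
\end{equation}

We now use the hypothesis on $D$. Since $M\preceq M^*\preceq\alpha I$, all
eigenvalues of $K$ and $\Delta$ are at least $1/\alpha$. Since
$\tr K<\tr\Delta\le(L+1)/\alpha$, it follows that $\Delta\preceq(2/\alpha)I$ and
$K\prec(2/\alpha)I$. Therefore
\[
\frac\alpha2I\preceq\Delta^{-1}\preceq\alpha I,\qquad
\|v\|\le\frac2\alpha,\qquad
\gamma=M^*_{ii}-M_{ii}<\frac\alpha2 .
\]
The right side of (\ref{eq:der}) is thus strictly greater than
$\frac2\alpha-\frac\alpha2\|v\|^2\ge0$. Consequently
$\ee^{-2r_i^{(t)}}|\Delta_t|>\ee^{-2r_i}|\Delta|$ for small $t>0$.

If $i\in S$, then $M_{\Sc}$ does not depend on $r_i$, and the last inequality
gives $F_S(r^{(t)},\Delta_t)<F_S(r,\Delta)\le R(S)$. If $i\notin S$, then $S$ is
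not tight, so its constraint in (\ref{eq:rate}) persists for small $t$ by
continuity. Hence $(r^{(t)},\Delta_t)\in\cF(R,D)$ for small $t>0$. This
contradicts the minimality of $r(\Lambda)$ and proves that the regions are
equal.

It remains to check (\ref{eq:sum}), whose right side is
$\min_{r\in\cB(D)}J_\Lambda(r)$. The minimum exists because $\cB(D)$ is closed
and nonempty, and $J_\Lambda$ is continuous with $J_\Lambda(r)\ge r(\Lambda)$.
The constraint $S=\Lambda$ shows that it is a lower bound on the sum rate. For
the converse, write $[i]=\{1,\dots,i\}$ and take $R_i=J_{[i]}-J_{[i-1]}$ at a
minimizing $r$. By Property \ref{pr:super},
$R_i\ge J_{S\cap[i]}-J_{S\cap[i-1]}$ for $i\in S$. Summing over $i\in S$ gives
$R(S)\ge J_S$, with equality for $S=\Lambda$. So $R\in\Rin(r)$ attains the
bound. \eop

\section{Conclusion}

We have reproved Oohama's inner and outer bounds and his matching theorem with
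their original hypotheses and constants. In the converse, Lemma \ref{lm:key}
supplies both the distortion bound and the information bound (\ref{eq:info}).
The latter is not new: it is the inequality that \cite{oh09} derives from entropy
power inequalities and \cite{eu} from Stam's inequality, and it is an instance of
Efroimovich's inequality (see \cite{alpc}). Here it costs one integration of an
estimate that is needed in any case. In the matching theorem, Lemma
\ref{lm:tight} replaces the induction over vertices, and the derivative
(\ref{eq:der}) replaces the analysis of eigenvalues. The separate results of
\cite{oh09} on cyclic shift invariant sources, and its worked examples, have not
been treated.

\appendix[Proof of Lemma \ref{lm:immse}]

We include this standard computation so that the converse is self-contained. Let
$\mu$ be the law of $A$, let $\hat A_u=\E[A|V_u]$, and let
$m(u)=\E\|A-\hat A_u\|^2$. Define
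\[
\ell_u(a)=\frac{p(V_u|a)}{p(V_u|A)}
=\exp\Bigl(\sqrt u\,\langle Z,a-A\rangle-\frac u2\|a-A\|^2\Bigr),\qquad
f(u)=-\log\int\ell_u\,d\mu .
\]
Then $I(A;V_u)=\E f(u)$, and the posterior law $\pi_u$ of $A$ given $V_u$ is
proportional to $\ell_u\,d\mu$. For fixed $(A,Z)$, we have
$\ell_u\le\ee^{\|Z\|^2/2}$, and $\partial_u\ell_u(a)$ is bounded in $a$, locally
uniformly in $u>0$. Hence $f$ is continuous on $[0,\infty)$ with $f(0)=0$, and
for $u>0$,
\[
f'(u)=\frac12\int\|a-A\|^2\,\pi_u(da)-\frac{1}{2\sqrt u}\langle Z,\hat A_u-A\rangle .
\]
The first term has mean $m(u)$, because $A$ and a fresh sample from $\pi_u$ are
independent and identically distributed given $V_u$. For the second, write
$Z=(V_u-\sqrt u\,\hat A_u)+\sqrt u\,(\hat A_u-A)$. The error $\hat A_u-A$ is
orthogonal to square-integrable functions of $V_u$, so
$\E\langle Z,\hat A_u-A\rangle=\sqrt u\,m(u)$. Thus $\E f'(u)=m(u)/2$. Finally,
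$\E|f'(u)|=O(1+u^{-1/2})$ by the Cauchy--Schwarz inequality, and Fubini's theorem
gives $\E f(s)=\frac12\int_0^sm(u)\,du$. \eop

\end{document}
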